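# Nonleptonic two-body charmed meson decays from their semileptonic decays, through second order in $1/N_c$ and $m_s$

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We expand the $D\to PV$, $PP$ and $VV$ amplitudes about factorization, counting $1/N_c$ and $SU(3)$ breaking as one small parameter $\delta$. Through order $\delta^2$, with annihilation and rescattering included, the corrections to the 67 $PV$ amplitudes depend on exactly 24 coefficients. Those to the 35 $PP$ or $VV$ amplitudes depend on 12. Among the eighteen single-isospin modes of Bajc, Fajfer, Oakes and Prelovšek, together with $D_s^+\to\omega\pi^+$ and $D^0\to\omega\rho^0$, exactly two sum rules survive. They hold up to $O(\delta^3)$, contain no model parameter, and concern the two modes which that work left unexplained. The first allows ${\cal B}(D_s^+\to\rho^+\eta')$ up to $(5.2\pm0.7)\%$, compatible with the measured $(6.15\pm0.31)\%$, whereas a recent global fit gives 3.2–3.6%. The second can account for about half of the difference between the $D^0\to\Phi\rho^0$ and $D^0\to\Phi\omega$ amplitudes.

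## I. INTRODUCTION

Nonleptonic $D$ decays are often related to semileptonic ones by factorization. Bajc, Fajfer, Oakes and Prelovšek [1] calculated eighteen branching ratios in this way. They used model form factors, dropped annihilation, and neglected final state interactions (FSI) in channels with a single isospin. The errors of these steps were not controlled. Two rates came out too small, those of $D_s^+\to\rho^+\eta'$ and $D^0\to\Phi\rho^0$.

Both modes remain problematic. The global fit of Cheng and Chiang [2] gives ${\cal B}(D_s^+\to\rho^+\eta')=(3.24\pm0.11)\%$ or $(3.60\pm0.11)\%$, while BESIII finds $(6.15\pm0.31)\%$ [3]. Cheng, Chiang and Kuo [4] derived a sum rule for this mode from exact nonet symmetry, with the upper bound $(4.51\pm0.38)\%$.

For $D^0\to\Phi\rho^0$ and $\Phi\omega$, the fit of Ref. [5] gives $1.13\times10^{-3}$ and $1.07\times10^{-3}$. The data are $(1.56\pm0.13)\times10^{-3}$ and $(0.648\pm0.104)\times10^{-3}$ [5,6]. Ref. [7] attributes the difference to rescattering.

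Here we determine which relations among these decays hold when all corrections of first and second order in $1/N_c$ and $m_s$ are admitted. No form factor model is used in the derivation, and annihilation and FSI are kept.

The ingredients have a long history. Color counting [8] was applied to weak decays in Refs. [9,10], and the joint counting of $1/N_c$ and $m_s$ comes from chiral perturbation theory [11]. Writing topologies as flavor tensors is standard [12], as is taking form factors from semileptonic data [13]. Gronau and Rosner [14] discussed $\omega$–$\Phi$ mixing in $D_s^+\to\omega\pi^+$.

The closest method is that of Müller, Nierste and Schacht [15], who combined color counting with linear $SU(3)$ breaking for decays into pions and kaons. Other sum rules free of first-order flavor breaking are given in Refs. [16–18]. What we add is the complete second-order amplitude for both nonets, and its consequences. In particular, the error of the sum rule of Ref. [4] is lowered from first to third order, and a sum rule of the same accuracy is obtained for $\Phi\rho^0$ and $\Phi\omega$.

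Section II derives the general amplitude. Section III applies it to the modes of Ref. [1] and compares with experiment. Section IV summarizes the results and their limits.

## II. THE $1/N_c$ AND FLAVOR EXPANSION FOR $D\to MM'$

We neglect isospin violation and $V_{cb}^*V_{ub}$. The weak Hamiltonian is then

$$
H_w=\frac{G_F}{\sqrt2}\sum_{i,j=d,s}h_{ji}\,(c_1Q_1+c_2Q_2),\qquad h_{ji}=V_{ci}^*V_{uj}. \tag{1}
$$

Here $Q_1=(\bar u\Gamma_\mu q_j)(\bar q_i\Gamma^\mu c)$, $Q_2=(\bar u\Gamma_\mu c)(\bar q_i\Gamma^\mu q_j)$ and $\Gamma_\mu=\gamma_\mu(1-\gamma_5)$. The currents are color singlets. The coefficients satisfy $c_1=1+O(1/N_c^2)$ and $c_2=O(1/N_c)$ [9]. We regard $h$ as a $3\times3$ matrix with vanishing $u$ row and column. Since $h_{ss}=-h_{dd}$, it is traceless.

We write

$$
\langle MM'|H_w|D(p)\rangle=\frac{G_F}{\sqrt2}\,\kappa\,{\cal M},\qquad {\cal M}={\cal M}^F+{\cal N}, \tag{2}
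$$

with $\kappa=2m_V\,\epsilon^*\!\cdot p$ for $PV$ and $\kappa=1$ otherwise. Each $VV$ helicity is treated separately.

The factorizable part ${\cal M}^F$ is the vacuum insertion value of $Q_1$, with unit coefficient and with the *exact* current matrix elements between physical states. The rest is ${\cal N}$. In the language of Ref. [1], it includes $a_2$ and $a_1-1$.

Let $\varepsilon\propto m_s-m_d$ measure $SU(3)$ breaking, and count $\varepsilon\sim1/N_c\sim\delta$. Our only dynamical assumption is the usual one: *color counting applies to the on-shell amplitudes, and the amputated amplitudes can be expanded in the quark and meson masses about the nonet-symmetric point.* This excludes enhancement by a narrow state at the $D$ mass. All orders are relative to a color-allowed factorizable amplitude, and logarithms are not counted.

Consider color first. Join the quark lines at the weak vertex as in $Q_1$. Let $L$ be the resulting number of closed quark loops that carry an external meson or a weak current. We claim that such a topology contributes

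$$
{\cal N}_L=O(N_c^{-L}). \tag{3}
$$

A gluon-connected cluster with $\ell$ loops is at most of order $N_c^{2-\ell}$, apart from the common meson normalization [8]. Each cluster must contain a weak current, so there are one or two clusters. The leading amplitude has two clusters of one loop each. Relative to it, a diagram with $\ell$ loops in total is of order $N_c^{2-\ell}$ if it has two clusters, and $N_c^{-\ell}$ if it has one.

For $Q_1$, the two-cluster diagrams sum to $c_1{\cal M}^F$. They leave $(c_1-1)N_c^{2-L}=O(N_c^{-L})$ in ${\cal N}$. The one-cluster diagrams are also $O(N_c^{-L})$.

Passing to $Q_2$ exchanges the two outgoing quarks, which either splits a loop or joins two. In the first case the contribution is at most $c_2N_c^{2-(L+1)}$. In the second case both currents lie on one loop, so there is one cluster and the contribution is $c_2N_c^{-(L-1)}$. Both are $O(N_c^{-L})$, which proves (3). Arbitrary gluon exchanges and sea quark loops were allowed, so FSI are included.

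Next consider flavor. Let $M_{ij}$ be the $q_i\bar q_j$ component of an outgoing meson, let $a$ be the spectator flavor, and put $S={\rm diag}(0,0,1)$. Below, $X$ and $Y$ are ordered products of meson matrices.

For $L=1$, the light quark line runs from the charm current to the other current, and from there to the spectator. Its flavor factor is ${\rm tr}(hX)\,Y_{ua}$. Up to $M\leftrightarrow M'$, the possibilities are
$$(X,Y)=(M,M'),\quad (MM',1),\quad (1,MM').$$
The last vanishes because ${\rm tr}\,h=0$. At the next order, $S$ is inserted once on any segment of the line, with no effect on a $u$ quark.

For $L=2$, suppose first that the currents lie on different loops. The factor is $(YhX)_{ua}$, which vanishes for $Y=1$. This leaves $(MhM')_{ua}$ and $(MM'h)_{ua}$.

If instead the currents share a loop, the other loop carries one or both mesons. Then ${\rm tr}\,h=0$ leaves only ${\rm tr}(hM)\,{\rm tr}M'\,\delta_{ua}$. Insertions of $S$ at $L=2$, and all topologies with $L\ge3$, are of third order or higher.

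Therefore

$$
{\cal N}=\sum_{(M,M')}\big({\cal N}^{(1)}+{\cal N}^{(2)}\big)+O(\delta^3), \tag{4}
$$

where the sum is over the two orderings of the mesons, and

$$
{\cal N}^{(1)}=C\,{\rm tr}(hM)M'_{ua}+E\,{\rm tr}(hMM')\,\delta_{ua}, \tag{5}
$$

$$
\begin{aligned}
{\cal N}^{(2)}={}&T\,(MhM')_{ua}+A\,(MM'h)_{ua}\\
&+H\,{\rm tr}(hM)\,{\rm tr}M'\,\delta_{ua}+G\,{\rm tr}(hS)\,(MM')_{ua}\\
&+\big[C^1{\rm tr}(hSM)+C^2{\rm tr}(ShM)\big]M'_{ua}+C^3{\rm tr}(hM)(M'S)_{ua}\\
&+\big[E^1{\rm tr}(hSMM')+E^2{\rm tr}(ShMM')+E^3{\rm tr}(hMSM')\big]\delta_{ua}.
\end{aligned} \tag{6}
$$

The coefficients $C$ and $E$ are $O(\delta)$, and the other ten are $O(\delta^2)$. Superscripts are labels. For $PV$, each coefficient carries a subscript $P$ or $V$ that names $M'$. For $PP$ and $VV$, the two orderings have equal coefficients, because a rotation by $\pi$ exchanges the mesons and leaves the $J=0$ helicity state unchanged.

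The external legs need a separate argument, since $\eta$–$\eta'$ mixing is of order one in this counting. Define $\hat SM=SM+MS$ and $\hat JM={\bf 1}\,{\rm tr}M$. The wave function factor and the mass matrix of a nonet are

$$
Z=1+z_1\hat S+z_2\hat J+O(\delta^2),\qquad
\hat m^2=m_0^2+\mu_1\hat S+\mu_2\hat J+O(\delta^2), \tag{7}
$$

with $z_i,\mu_i=O(\delta)$. A physical meson is a normalized eigenvector $M$ of $\hat m^2$, with eigenvalue $m^2$. Its amplitude is the amputated amplitude evaluated on $ZM$ at the pole $p^2=m^2$.

Since $(m^2-m_0^2)M=(\hat m^2-m_0^2)M$, both $Z$ and the mass shift act at first order by applying $\hat S$ or $\hat J$ to an external matrix. On (6) this is a third-order effect. On (5), $\hat S$ produces the $C^k$ and $E^k$ structures, and $\hat J$ produces the $H$ structure or zero. Hence (4) holds for the physical states, at any mixing angle.

Finally, none of the coefficients is redundant. Let $P_q$ and $V_q$ denote pure $q\bar q$ states. From now on we omit the overall factor $h_{ds}$, $h_{ss}$ or $h_{sd}$. Then

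$$
\begin{aligned}
{\cal N}(D_s^+\to\pi^+V_s)&=T_V,\\
{\cal N}(D_s^+\to\pi^+V_d)&=A_V,\\
{\cal N}(D^+\to\pi^+V_u)&=G_P-A_P,\\
{\cal N}(D^+\to\pi^+\bar K^{*0})&=C_P+C_P^1+T_V,\\
{\cal N}(D^+\to\pi^+K^{*0})&=C_P+C_P^2+A_V,\\
{\cal N}(D^+\to\pi^+V_s)&=C_P+C_P^1+C_P^2,\\
{\cal N}(D_s^+\to K^+\bar K^{*0})&=C_P+C_P^1+C_P^3+A_V,\\
{\cal N}(D^0\to P_uV_s)&=C_P+C_P^1+C_P^2+H_P,\\
{\cal N}(D^0\to\pi^-\rho^+)&=-E_V-T_P+G_P,\\
{\cal N}(D^0\to K^-\rho^+)&=E_V+E_V^1+T_P,\\
{\cal N}(D^0\to\pi^-K^{*+})&=E_V+E_V^2+T_P,\\
{\cal N}(D^0\to P_s\bar K^{*0})&=E_V+E_V^1+E_V^3+H_P.
\end{aligned} \tag{8}
$$

These equations and their images under $P\leftrightarrow V$ can be solved from the top down, taking lines four to six together. The 24 $PV$ structures are thus independent. Dropping the subscripts shows the same for the 12 $PP$ or $VV$ structures.

For $PV$ there are 18 Cabibbo allowed, 31 singly suppressed and 18 doubly suppressed amplitudes, kinematically closed channels included. For $PP$ or $VV$ the numbers are 9, 17 and 9. So the differences ${\cal M}-{\cal M}^F$ obey exactly $67-24=43$ linear relations through second order for $PV$, and $35-12=23$ for $PP$ or $VV$. All of them follow by substituting the solution of (8) into (4).

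## III. NONLEPTONIC DECAYS

With $n=(u\bar u+d\bar d)/\sqrt2$ and $s=s\bar s$, the isoscalar mesons are

$$
\begin{aligned}
\eta&=n\cos\varphi-s\sin\varphi, & \eta'&=n\sin\varphi+s\cos\varphi,\\
\omega&=n\cos\theta-s\sin\theta, & \Phi&=n\sin\theta+s\cos\theta .
\end{aligned} \tag{9}
$$

Empirically $\theta\simeq0.058$ [14], and we count it as at most $O(\delta)$. Table 1 gives ${\cal N}$ at $\theta=0$ for the eighteen modes of Ref. [1] and for $D_s^+\to\omega\pi^+$ and $D^0\to\omega\rho^0$.

We begin with $D_s^+\to\rho^+\eta$, $\rho^+\eta'$, $\pi^+\omega$ and $\pi^+\Phi$. Factorizable annihilation vanishes in all four [19]. The vector current is conserved, and the axial current has odd $G$-parity while these states have even $G$-parity.

Let $F_P$ be the $D_s\to P$ form factor $F_1(m_\rho^2)$, and $F_V$ the $D_s\to V$ form factor $A_0(m_\pi^2)$. The latter is practically $A_0(0)$, which is fixed by $A_1(0)$ and $A_2(0)$. All four form factors are therefore semileptonic observables. Writing $n_M$ and $s_M$ for the components in (9), we have

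$$
\begin{aligned}
{\cal M}(\rho^+P)&=f_\rho F_P+T_P\,s_P+\tfrac1{\sqrt2}(A_P+A_V)\,n_P+O(\delta^3),\\
{\cal M}(\pi^+V)&=f_\pi F_V+T_V\,s_V+\tfrac1{\sqrt2}(A_P+A_V)\,n_V+O(\delta^3).
\end{aligned} \tag{10}
$$

No first-order term appears. The coefficients $T_P$ and $T_V$ are common to the two members of each pair.

At leading order the $c\to s$ current turns a $D_s$ into a pure $s\bar s$ state. The unit vector along $(F_\eta,F_{\eta'})$ is therefore $(-\sin\varphi,\cos\varphi)+O(\delta)$, and similarly for $(F_\omega,F_\Phi)$.

Now project each line of (10) on the unit vector perpendicular to its pair of form factors. The factorizable term cancels exactly. The $T$ term is multiplied by $O(\delta)$ and becomes third order. The annihilation term is multiplied by $1+O(\delta)$. Both projections thus equal $(A_P+A_V)/\sqrt2+O(\delta^3)$, which gives the first sum rule:

$$
\boxed{\;
\frac{F_{\eta'}{\cal M}(\rho^+\eta)-F_\eta{\cal M}(\rho^+\eta')}{\sqrt{F_\eta^2+F_{\eta'}^2}}
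=\frac{F_\Phi{\cal M}(\pi^+\omega)-F_\omega{\cal M}(\pi^+\Phi)}{\sqrt{F_\omega^2+F_\Phi^2}}+O(\delta^3).\;} \tag{11}
$$

It contains no Wilson coefficient, decay constant or mixing angle. The sum rule of Ref. [4] results from setting $F_{\eta'}/F_\eta=-\cot\varphi$ and $F_\omega=0$. Each of these replacements introduces an error of first order.

We turn to $D^0\to VV$ with two flavor-neutral mesons. Here ${\cal M}^F=0$, because the currents in $Q_1$ are charged. Write ${\cal M}_{qq'}$ for the amplitude into $V_qV_{q'}$. Equation (5) gives, up to $O(\delta^2)$,

$$
{\cal M}_{us}=-{\cal M}_{ud}=C,\qquad {\cal M}_{ss}=-{\cal M}_{dd}=2E,\qquad {\cal M}_{uu}=0 . \tag{12}
$$

Only the $H$ structure can contribute to ${\cal M}_{ds}$. Its two orderings add up to $H(h_{dd}+h_{ss})=0$, so

$$
{\cal M}_{ds}=O(\delta^3). \tag{13}
$$

Expanding (9) to first order in $\theta$, we find, up to $O(\delta^3)$,

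$$
{\cal M}(\Phi\omega)=\frac{{\cal M}_{us}+{\cal M}_{ds}}{\sqrt2}-\theta\,(C+3E),\qquad
{\cal M}(\Phi\rho^0)=\frac{{\cal M}_{us}-{\cal M}_{ds}}{\sqrt2}+\theta E .
$$

In the terms multiplied by $\theta$ we may use the leading values $C=\sqrt2\,{\cal M}(\Phi\rho^0)$ and $E={\cal M}(\omega\rho^0)$. Subtraction gives the second sum rule, valid for each helicity:

$$
\boxed{\;{\cal M}(\Phi\omega)=(1-\sqrt2\,\theta)\,{\cal M}(\Phi\rho^0)-4\theta\,{\cal M}(\omega\rho^0)+O(\delta^3).\;} \tag{14}
$$

Equality of the $\Phi\omega$ and $\Phi\rho^0$ amplitudes at leading order is known [2,5,7]. Equation (14) shows that mixing is the only correction at the next order. The mechanism of Ref. [7], $c\bar u\to s\bar s$ followed by rescattering, contributes to $H$. By (13), its $U$-spin partner $c\bar u\to d\bar d$ cancels it in the difference, so it can act only through $U$-spin breaking.

There is no further sum rule among the twenty modes. Suppose that $\sum_iw_i(\delta)\,{\cal N}_i=O(\delta^3)$ for all values of the coefficients in (4), with $w(0)\ne0$. Varying each coefficient by an amount of order $\delta^2$ shows that $w(0)$ must annihilate the expressions in Table 1 identically.

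Eighteen rows of that table contain a coefficient absent from all earlier rows of their block. The other two rows repeat their predecessors. The space of possible $w(0)$ therefore has dimension two, and it is spanned by (11) and (14).

Color and flavor counting also cannot raise the order of either rule. The allowed third-order structures

$$
{\rm tr}P\;(Vh)_{ua},\qquad {\rm tr}(hSM)\,{\rm tr}M'\,\delta_{ua} \tag{15}
$$

violate (11) and (14), respectively. The first is the nonfactorizable part of the singlet emission long proposed to explain $\rho^+\eta'$ [20].

To compare (11) with experiment, put
$$r=-F_{\eta'}/F_\eta,\qquad k=\sqrt{1+r^2},\qquad \vartheta=-F_\omega/F_\Phi=O(\delta).$$
Then ${\cal M}(\rho\eta')=-r{\cal M}(\rho\eta)+k\vartheta{\cal M}(\pi\Phi)+k{\cal M}(\pi\omega)+O(\delta^3)$.

In the standard conventions [21], $f_\rho F_{\eta'}$ and $f_\pi F_\Phi$ are positive. Hence $-{\cal M}(\rho\eta)$ and ${\cal M}(\pi\Phi)$ have the same phase up to $O(\delta^2)$. The triangle inequality gives

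$$
\Big|\,|{\cal M}(\rho\eta')|-r|{\cal M}(\rho\eta)|-k\vartheta|{\cal M}(\pi\Phi)|\,\Big|\le k|{\cal M}(\pi\omega)|+O(\delta^3). \tag{16}
$$

The upper bound, written with $|\vartheta|$, does not depend on this sign information.

BESIII [22] has measured $|V_{cs}F_1(0)|=0.4519(96)$ for $\eta$ and $0.525(26)$ for $\eta'$. The corresponding semileptonic branching ratios are 2.255% and 0.810%. We interpolate with $F_1(0)/(1-q^2/\Lambda^2)$ and fix $\Lambda$ from these ratios, using $d\Gamma/dq^2=G_F^2|V_{cs}F_1|^2|{\bf p}|^3/24\pi^3$ and $\tau_{D_s}=0.504$ ps.

This gives $\Lambda^2=3.45$ and $2.73\ {\rm GeV}^2$, so that $|V_{cs}F_\eta|=0.547$ and $|V_{cs}F_{\eta'}|=0.673$. Assigning the relative error of the ratio at $q^2=0$, we obtain $r=1.230\pm0.065$. With this measured $F_{\eta'}$, the factorization formula of Ref. [1] gives only ${\cal B}(\rho^+\eta')\simeq2.5\%$.

Lacking a measurement of $F_\omega$, we estimate $\vartheta$ by the mixing angle, $\vartheta=0.058\pm0.050$. The error covers the smaller value obtained with mass-dependent mixing [14].

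The $\rho$ width is included through the line shape

$$
\varrho(s)=\frac1\pi\,\frac{m_\rho\Gamma_\rho\,b}{(s-m_\rho^2)^2+(\Gamma_\rho s\,b/m_\rho)^2},\qquad
b=\left(\frac{1-4m_\pi^2/s}{1-4m_\pi^2/m_\rho^2}\right)^{3/2}, \tag{17}
$$

with $m_\rho=0.775$ GeV and $\Gamma_\rho=0.149$ GeV. The narrow-width rate is multiplied by a factor $\Omega$, which is $\int ds\,\varrho\,|{\bf p}|^3F_1^2$ divided by $|{\bf p}|^3F_1^2$ at $s=m_\rho^2$. The trapezoidal rule with steps of 50 MeV in $\sqrt s$ gives $\Omega=0.85$ for both $\eta$ and $\eta'$.

With the amplitudes of Table 2, Eq. (16) confines $|{\cal M}(\rho\eta')|$ to an interval with center $6.45+0.32$ and half-width $1.04$. In terms of the branching ratio,

$$
(2.8\pm0.5)\%\;\le\;{\cal B}(D_s^+\to\rho^+\eta')\;\le\;(5.2\pm0.7)\% . \tag{18}
$$

The errors come from the inputs and do not include the third-order remainder.

The measured amplitude exceeds the upper edge by $0.67\pm0.60$, or 1.1 standard deviations. For the bound of Ref. [4] the excess is 3.3 standard deviations. The change comes both from the higher edge and from the errors of $r$ and $\vartheta$. If the BESIII value ${\cal B}(\rho^+\eta)=(7.44\pm0.64)\%$ [23] replaces the one used in Refs. [2,4], our upper edge is 4.5% and the excess is 2.2 standard deviations.

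Equation (8) also shows why fits to Cabibbo allowed decays give a narrower range. They constrain the annihilation amplitudes with $D_s^+\to K^+\bar K^{*0}$ and $\bar K^0K^{*+}$, where these amplitudes occur only as $A_V+C_P^3$ and $A_P+C_V^3$. An $SU(3)$-symmetric fit sets $C^3=0$ and so omits a term of the same order as the one it determines.

Individual second-order coefficients can be large. In the units of Table 2, the $s\bar s$ component of the $\rho^+\eta^{(\prime)}$ amplitudes is about 10, while its factorizable part is about 5. Thus $|T_P|\approx5$, and absolute widths obtained from factorization are unreliable. In (11) this term cancels to the order considered. The smallest remainder required by the data is $0.67/k\approx0.4$, or 0.8 with the input of Ref. [23]. This is 0.1–0.2 of $|T_P|$, consistent with one more power of $\delta$.

For (14), define the norm over helicities by $\|{\cal M}\|^2=10^3{\cal B}/\bar p$. Here $\bar p=0.238$ GeV for $\Phi\omega$. Taking the amplitude constant over the $\rho$ peak, we have $\bar p=\int ds\,\varrho\,|{\bf p}|=0.20$ GeV for $\Phi\rho^0$ and 0.43 GeV for $\omega\rho^0$. The data of Sec. I give
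$$\|{\cal M}(\Phi\rho^0)\|=2.79\pm0.12,\qquad \|{\cal M}(\Phi\omega)\|=1.65\pm0.13 .$$

Barring destructive interference, ${\cal B}(D^0\to\omega\pi^+\pi^-)=(1.33\pm0.20)\times10^{-3}$ [24] implies $\|{\cal M}(\omega\rho^0)\|\le1.76\pm0.13$. The remainder $R$ in (14) then satisfies

$$
\|R\|\ge0.918\times2.79-1.65-0.232\times1.76=0.50\pm0.17 . \tag{19}
$$

Without the mixing terms the bound would be $1.14\pm0.18$. Normalizing $\varrho$ to unit area lowers (19) to 0.4, which indicates the line shape dependence.

If $R$ is attributed to $\sqrt2\,{\cal M}_{ds}$, Eq. (19) requires $\|{\cal M}_{ds}\|/\|C\|\gtrsim0.09\pm0.03$. A remainder is therefore needed, but its minimum size agrees with the expected $\delta^2\approx0.1$.

## IV. SUMMARY

We have obtained the complete form of the $D\to PV$, $PP$ and $VV$ amplitudes through second order in $1/N_c$ and $m_s$, and shown that its coefficients are independent. For the modes of Ref. [1] and two companion modes, it implies the sum rules (11) and (14) and no others. Both include annihilation and FSI, and both hold to the highest order that color and flavor counting permit.

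The large $D_s^+\to\rho^+\eta'$ rate lies within about one to two standard deviations of the first rule. The $\Phi\rho^0$ and $\Phi\omega$ rates are compatible with the second, given a third-order term of ordinary size.

The expansion fixes the order of the remainders but does not bound them numerically. It does not predict absolute widths, and it does not explain the small longitudinal polarization in $D^0\to\Phi\omega$ [6]. Measurements of $D_s^+\to\omega e^+\nu_e$ and of the $D^0\to\omega\rho^0$ helicity amplitudes would replace the two inputs that we could only estimate or bound.

## TABLES

**Table 1.** The amplitudes ${\cal N}$ through second order, at $\theta=0$. A bar denotes the sum over the subscripts $P$ and $V$. We abbreviate $C^s=C+C^1+C^2$ and $E^s=E+E^1+E^2+E^3$. Pairs of $\eta,\eta'$ modes are given in the basis $\eta_n,\eta_s$. The three blocks have separate sets of coefficients.

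| Block | Decay | ${\cal N}$ | New coefficient |
|---|---|---|---|
| $PV$ | $D_s^+\to\Phi\pi^+$ | $T_V$ | $T_V$ |
| | $D_s^+\to\rho^+\eta_s$ | $T_P$ | $T_P$ |
| | $D_s^+\to\rho^+\eta_n$ | $\bar A/\sqrt2$ | $A_V$ |
| | $D_s^+\to\omega\pi^+$ | $\bar A/\sqrt2$ | none |
| | $D^+\to\bar K^{*0}\pi^+$ | $T_V+C_P+C_P^1$ | $C_P^1$ |
| | $D^+\to\rho^+\bar K^0$ | $T_P+C_V+C_V^1$ | $C_V^1$ |
| | $D^+\to\Phi\pi^+$ | $C_P^s$ | $C_P^2$ |
| | $D^+\to\rho^+\eta_s$ | $C_V^s$ | $C_V^2$ |
| | $D^+\to\rho^+\eta_n$ | $(\bar G-\bar A-T_P-C_V)/\sqrt2$ | $G_V$ |
| | $D^0\to\Phi\pi^0$ | $(C_P^s+H_V)/\sqrt2$ | $H_V$ |
| | $D^0\to\omega\eta_s$ | $(C_V^s+2H_V-H_P)/\sqrt2$ | $H_P$ |
| | $D^0\to\omega\eta_n$ | $(\bar G-\bar C-\bar E-2\bar H)/2$ | $E_V$ |
| | $D^0\to\Phi\eta$ | $(C_P^s+2H_P-H_V)\cos\varphi/\sqrt2-(\bar E^s+\bar H)\sin\varphi$ | $E_V^1$ |
| $PP$ | $D^+\to\bar K^0\pi^+$ | $T+C+C^1$ | $T$ |
| $VV$ | $D_s^+\to\Phi\rho^+$ | $T$ | $T$ |
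| | $D^+\to\bar K^{*0}\rho^+$ | $T+C+C^1$ | $C^1$ |
| | $D^+\to\Phi\rho^+$ | $C^s$ | $C^2$ |
| | $D^0\to\Phi\rho^0$ | $(C^s+H)/\sqrt2$ | $H$ |
| | $D^0\to\Phi\omega$ | $(C^s+H)/\sqrt2$ | none |
| | $D^0\to\omega\rho^0$ | $E+G+H$ | $E$ |

**Table 2.** Branching ratios [2,3] and amplitudes for Eq. (16). The amplitudes are normalized by $|{\cal M}|^2={\cal B}[\%]/(\Omega|{\bf p}|^3)$, with ${\bf p}$ in GeV. One unit corresponds to 0.037 GeV in Eq. (10).

| Decay | ${\cal B}$ [%] | $\lvert{\bf p}\rvert$ [GeV] | $\Omega$ | $\lvert{\cal M}\rvert$ |
|---|---|---|---|---|
| $D_s^+\to\rho^+\eta$ | $8.9\pm0.8$ | 0.724 | 0.85 | $5.24\pm0.24$ |
| $D_s^+\to\rho^+\eta'$ | $6.15\pm0.31$ | 0.465 | 0.85 | $8.48\pm0.21$ |
| $D_s^+\to\omega\pi^+$ | $0.238\pm0.015$ | 0.822 | 1 | $0.655\pm0.021$ |
| $D_s^+\to\Phi\pi^+$ | $4.50\pm0.12$ | 0.712 | 1 | $3.53\pm0.05$ |
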